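\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{rmrk}[theorem]{Remark}
\newtheorem*{rmrk*}{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sht}{\mathrm{Sh}^{\mathrm{tor}}}
\newcommand{\Dr}{D_{\mathrm{red}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\kf}{\mathfrak{k}}

\title[Heights, isogenies and hyperbolicity of Siegel varieties]{Heights, isogenies and hyperbolicity of Siegel varieties in positive characteristic}
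\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alexandre's theorem that, in characteristic $p$, smooth subvarieties of codimension at most $g-1$ in the Siegel variety of genus $g$ are of log general type. We also reprove the underlying $(\varphi,D)$-ampleness of logarithmic forms. The argument takes place on curves and rests on a single inseparable isogeny. It weakens the hypothesis $p\geq g^2+3g+1$ to $p\geq g+2$, which is optimal for the ampleness statement when $g\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General picture}
Fix a prime $p$. In characteristic $p$, the Hodge bundle of a family of abelian varieties over a curve may have quotients of negative degree. Its own degree, the height of the family, is nevertheless nonnegative. Applying this last fact to an isogenous family bounds the negative part of the Hodge bundle by the height divided by $p-1$. We show that the partial hyperbolicity of Siegel varieties follows directly from such a bound.

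\subsection{History and motivation}
\subsubsection*{Over the complex numbers}
Every subvariety of the complex moduli space of principally polarized abelian varieties with level $N\geq 3$ is of log general type \cite{Zuo,Bru}. This comes from the curvature properties of variations of Hodge structure. We refer to \cite{Rap} for recent results on the positivity of logarithmic forms in that setting.

\subsubsection*{In characteristic $p$}
The same statement fails in characteristic $p$, where the moduli space contains the rational curves of Moret-Bailly \cite{MB81}. Alexandre \cite[Theorems 1 and 4]{Ale} proved that it survives for smooth subvarieties of codimension at most $g-1$, provided that $p\geq g^2+3g+1$. His proof starts from the positivity of certain line bundles on a flag space, obtained in \cite{AleV} from generalized Hasse invariants, after Brunebarbe, Goldring, Koskivirta and Stroh. This positivity is transferred to automorphic vector bundles by means of Steinberg modules, and then to logarithmic forms by means of good filtrations and the plethysm $\Lambda^m\circ\Sym^2$. We know of no other earlier proof. In related directions, Yang \cite{Yang} has determined which automorphic line bundles are ample on flag spaces of certain unitary Shimura varieties, and Cheng \cite{Cheng} has studied the nefness of the Hodge bundle on curves in terms of the $p$-rank.

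\subsection{Our main result}
We work over an algebraically closed field $k$ of characteristic $p$. Let $\Sh$ be the Siegel variety of genus $g\geq 1$ and full level $N\geq 3$ prime to $p$. Its dimension is $n=g(g+1)/2$. Let $\Sht$ be a smooth projective toroidal compactification, with normal crossing boundary $\Dr$.

\begin{introthm}[Corollary \ref{cor_hyp}]\label{A}
Suppose that $p\geq g+2$. Let $\iota:V\hookrightarrow\Sht$ be a smooth closed subvariety of codimension $c\leq g-1$ such that $B=\iota^{-1}\Dr$ is a normal crossing divisor. Then $V$ is of log general type, that is, $K_V+B$ is big.
\end{introthm}

\begin{rmrk*}\
\begin{enumerate}
\item Since $g^2+3g+1\geq g+2$, this contains \cite[Theorem 1]{Ale}.
\item The proof only needs $p(g-c)>g+1$. For $c<(g-1)/2$ it therefore works in every positive characteristic. We do not claim that this range is optimal for Theorem \ref{A}.
\item The case $g=1$, $p=3$ does not conflict with the elliptic curves over $\mathbb{G}_m$ listed after \cite[Theorem 1]{Ale}, because those families have no level $N$ structure.
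\end{enumerate}
\end{rmrk*}

\subsection{Positivity of logarithmic forms}
We write $\varphi$ for the absolute Frobenius, and a superscript $(p^r)$ for pullback by $\varphi^r$. Let $D$ be the exceptional Cartier divisor of $\Sht$ over the minimal compactification (see \S\ref{ss_recall}). Its support is $\Dr$.

\begin{definition*}[\cite{Ale}]
A vector bundle $\E$ on $\Sht$ is $(\varphi,D)$-ample when $\E^{(p^r)}(-D)$ is ample for every sufficiently large $r$.
\end{definition*}

\begin{introthm}[Theorem \ref{th_ample} and Proposition \ref{prop_sharp}]\label{B}
Let $0\leq c<n$. If $p(g-c)>g+1$, then $\Omega^{n-c}_{\Sht}(\log\Dr)$ is $(\varphi,D)$-ample. The converse holds when $c\geq 1$.
\end{introthm}

In particular, if $p\geq g+2$, then $\Omega^m_{\Sht}(\log\Dr)$ is $(\varphi,D)$-ample for all $m\geq g(g-1)/2+1$. This contains \cite[Theorem 4]{Ale}.

\subsection{A height inequality on curves}
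Both positivity results come from one inequality. For a semi-abelian scheme $G$ over a smooth projective curve, let $\Omega_G=(\Lie G)^\vee$ be its Hodge bundle and $h(G)=\deg\Omega_G$ its height. Set
\[
\varepsilon_c=g-c-\frac{c+1}{p-1}=\frac{p(g-c)-(g+1)}{p-1}.
\]

\begin{introthm}[Theorem \ref{th_curve}]\label{C}
If $G$ has relative dimension $g$ and $0\leq c\leq g-1$, then every quotient line bundle of $\Lambda^{n-c}\Sym^2\Omega_G$ has degree at least $\varepsilon_c\,h(G)$.
\end{introthm}

The idea is already visible when $\Lie G$ is a direct sum of line bundles of degrees $d_1,\dots,d_g$. The sum of the positive summands is the Lie algebra of a finite subgroup $K$, and the inequality $h(G/K)\geq 0$ says that $\sum\max(d_i,0)\leq h(G)/(p-1)$. On the other hand, each summand of $\Lambda^{n-c}\Sym^2\Omega_G$ has degree $-\sum m_id_i$ with $g-c\leq m_i\leq g+1$. These two observations give the theorem. In general we use a flag in place of the splitting. This costs a bounded error, which Frobenius pullback removes.

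Dividing by the positive part of the Lie algebra in order to lower the height is an idea of R\"ossler \cite{Ros} and Yuan \cite[\S 2]{Yuan}, who found the construction independently. We claim no novelty for Lemma \ref{lem_height}, whose exact sequence is also familiar from the theory of foliations \cite{Eke}. The flags are Atiyah's maximal splittings \cite{Ati}, and removing bounded errors by Frobenius is a standard device. The passage from hyperbolicity to the exterior powers of $\Sym^2$ of the Hodge bundle is the strategy of \cite{Ale}. Our contribution is to combine these ideas into Theorem \ref{C}, which makes Hasse invariants, direct images from flag spaces and modular representation theory unnecessary. No result of \cite{Ale} or \cite{AleV} is used in the proofs.

\subsection{Organization of the paper}
Section \ref{s_height} bounds the degree of a $p$-Lie subalgebra by the height. Section \ref{s_flag} proves Theorem \ref{C}, and Section \ref{s_pos} deduces $(\varphi,D)$-ampleness from it. Section \ref{s_hyp} shows that the range in Theorem \ref{B} is optimal and proves Theorem \ref{A}.

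\section{Heights of semi-abelian schemes}\label{s_height}
In this section and the next, $C$ is a smooth connected projective curve of genus $\gamma$ over $k$, and $G\to C$ is a semi-abelian scheme of relative dimension $g$. Its generic fibre need not be abelian, so that curves in the boundary of $\Sht$ are covered.

\subsection{Recollection on group schemes}
The quotient of $G$ by a flat closed subgroup scheme is representable \cite[Th\'eor\`eme 4.C]{Ana}, and it is again semi-abelian. We need two further classical facts.

\begin{proposition}[{\cite{MB85}, \cite[Chap. V, Proposition 2.2]{FC}}]\label{prop_nonneg}
We have $h(G)\geq 0$.
\end{proposition}

This is the nefness of the Hodge \emph{line} bundle. It is often stated for an abelian generic fibre, and the general case reduces to that one. Indeed, the maximal torus of the generic fibre extends to a closed subtorus $T\subset G$ \cite[Chap. I, Proposition 2.9]{FC}. Since $T$ splits on a finite \'etale cover of $C$, we have $\deg\Lie T=0$ and $h(G)=h(G/T)$.

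Write $F$ for the relative Frobenius of a group scheme.

\begin{proposition}[{\cite[Exp. $\mathrm{VII}_A$, 7.2, 7.4, 7.5]{SGA3}}]\label{prop_lie}
The functor $\Lie$ is an equivalence from finite flat commutative group schemes over $C$ killed by $F$ to vector bundles $\kf$ on $C$ equipped with a linear map $\kf^{(p)}\to\kf$, the $p$-th power map. The same holds over $k$.
\end{proposition}

Over $k$ this is an equivalence of abelian categories, so it is exact. Looking at fibres, we see that over $C$ it preserves exact sequences, and that subbundles stable under the $p$-th power map correspond to flat closed subgroup schemes.

\subsection{The height of an inseparable quotient}

\begin{lemma}\label{lem_height}
If a subbundle $\kf\subset\Lie G$ is stable under the $p$-th power map, then
\[
(p-1)\deg\kf\leq h(G).
\]
\end{lemma}

\begin{proof}
The Frobenius kernel $G[F]$ is finite flat with Lie algebra $\Lie G$. Let $K\subset G[F]$ be the subgroup scheme with Lie algebra $\kf$, and put $G'=G/K$. Frobenius maps the sequence $0\to K\to G\to G'\to 0$ to its Frobenius twist. It is zero on $K$ and faithfully flat on $G$, so the snake lemma gives an exact sequence
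\[
0\to K\to G[F]\to G'[F]\to K^{(p)}\to 0.
\]
Passing to Lie algebras, we obtain the exact sequence
\begin{equation}\label{eq_lie}
0\to\kf\to\Lie G\to\Lie G'\to\kf^{(p)}\to 0.
\end{equation}
Taking degrees gives $h(G')=h(G)-(p-1)\deg\kf$, and $h(G')\geq 0$ by Proposition \ref{prop_nonneg}.
\end{proof}

\section{Positivity on curves}\label{s_flag}

\subsection{A flag in the Lie algebra}

\begin{lemma}\label{lem_flag}
There is a complete flag of subbundles $0=E_0\subset\dots\subset E_g=\Lie G$ whose quotients $L_i=E_i/E_{i-1}$ have degrees $d_i$ satisfying
\[
\sum_{i=1}^g\max(d_i,0)\leq\frac{h(G)}{p-1}+4g^2\gamma.
\]
\end{lemma}

\begin{proof}
Choose successively for $L_i$ a line subbundle of maximal degree in $(\Lie G)/E_{i-1}$. If $i<g$ and $P$ is a line bundle of degree $d_i+1$, then $(E_{i+1}/E_{i-1})\otimes P^{-1}$ has no nonzero section. By Riemann--Roch its Euler characteristic is $d_{i+1}-d_i-2\gamma$. Hence
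\[
d_{i+1}\leq d_i+2\gamma.
\]

Put $b=2g\gamma$, and let $j\in\{0,\dots,g\}$ be maximal such that $d_1,\dots,d_j$ all exceed $b$. For $l>j$ we have $d_l\leq d_{j+1}+b\leq 2b$. For $i\leq j$ we have $\deg L_i^{(p)}=pd_i>2b$. Thus $\Hom(L_i^{(p)},L_l)=0$ whenever $i\leq j<l$, and therefore
\[
\Hom\bigl(E_j^{(p)},(\Lie G)/E_j\bigr)=0.
\]
So $E_j$ is stable under the $p$-th power map, and Lemma \ref{lem_height} gives
\[
\sum_{i=1}^g\max(d_i,0)\leq\deg E_j+2gb\leq\frac{h(G)}{p-1}+4g^2\gamma.\qedhere
\]
\end{proof}

\subsection{The height inequality}

\begin{theorem}\label{th_curve}
Let $0\leq c\leq g-1$, and let $M$ be a quotient line bundle of $\Lambda^{n-c}\Sym^2\Omega_G$. Then $\deg M\geq\varepsilon_c\,h(G)$.
\end{theorem}

\begin{proof}
The flag of Lemma \ref{lem_flag} induces a filtration of $\Sym^2\Omega_G$ whose graded pieces are the $n$ line bundles $L_i^{-1}\otimes L_j^{-1}$ with $i\leq j$. It therefore induces a filtration of $\Lambda^{n-c}\Sym^2\Omega_G$ whose graded pieces are the tensor products of all but $c$ of these line bundles. One graded piece, say $\bigotimes_i L_i^{-m_i}$, maps nontrivially to $M$. Hence $\deg M\geq-\sum m_id_i$.

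A given index $i$ occurs $g+1$ times in the list of all $n$ pairs. It occurs at most $c+1$ times in the $c$ omitted pairs, since only $(i,i)$ contains it twice. Consequently
\[
0\leq m_i-(g-c)\leq c+1.
\]
Using $\sum d_i=-h(G)$ and Lemma \ref{lem_flag}, we get
\begin{align*}
\deg M&\geq(g-c)\,h(G)-\sum_i\bigl(m_i-(g-c)\bigr)d_i\\
&\geq(g-c)\,h(G)-(c+1)\sum_i\max(d_i,0)\\
&\geq\varepsilon_c\,h(G)-4g^3\gamma.
\end{align*}
The error term depends only on $g$ and $C$. Apply this inequality to the semi-abelian scheme $G^{(p^r)}$ over the same curve and to the quotient $M^{(p^r)}$. Both $\deg M$ and $h(G)$ are multiplied by $p^r$. Dividing by $p^r$ and letting $r\to\infty$ proves the theorem.
\end{proof}

\section{Positivity of logarithmic forms on the Siegel variety}\label{s_pos}

\subsection{Recollection on toroidal compactifications}\label{ss_recall}
As in \cite{Ale}, the compactification $\Sht$ is attached to any smooth admissible cone decomposition with a polarization function. We use the following results of Faltings and Chai.
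\begin{enumerate}
\item The universal abelian scheme extends to a semi-abelian scheme $A\to\Sht$. Its Hodge bundle $\Omega=(\Lie A)^\vee$ satisfies the Kodaira--Spencer isomorphism $\Sym^2\Omega\simeq\Omega^1_{\Sht}(\log\Dr)$ \cite[Chap. IV, Theorems 5.7 and 6.7]{FC}. Thus
\[
\E_c:=\Omega^{n-c}_{\Sht}(\log\Dr)\simeq\Lambda^{n-c}\Sym^2\Omega.
\]
\item The line bundle $\omega=\det\Omega$ comes from an ample line bundle on the minimal compactification. The variety $\Sht$ is a normalized blow-up of the latter, whose exceptional Cartier divisor $D$ has support $\Dr$ \cite[Chap. V, Theorems 2.5 and 5.8]{FC}. Since $\Oc(-D)$ is relatively ample, we can fix an integer $a\geq 1$ such that $\omega^{a}(-D)$ is ample.
\end{enumerate}

\subsection{Ampleness of logarithmic forms}

\begin{theorem}\label{th_ample}
If $c\geq 0$ and $p(g-c)>g+1$, then $\E_c$ is $(\varphi,D)$-ample.
\end{theorem}

\begin{proof}
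The hypothesis gives $c\leq g-1$ and $\varepsilon_c>0$. Take any $r\geq 1$ with $p^r\varepsilon_c\geq a$, and put $\Nc=\E_c^{(p^r)}\otimes\omega^{-a}$. Let $f:C\to\Sht$ be a morphism from a smooth connected projective curve. By Theorem \ref{th_curve} applied to $G=(f^*A)^{(p^r)}$, every quotient line bundle of $f^*\Nc$ has degree at least
\[
(p^r\varepsilon_c-a)\deg f^*\omega\geq 0.
\]
In other words, the tautological class $\xi$ on the bundle $\Pb(\Nc)$ of rank one quotients is nef.

It follows that $\E_c^{(p^r)}(-D)=\Nc\otimes\omega^a(-D)$ is ample. Indeed, its tautological class is $\xi+H$, where $H$ is the pullback of the ample class $\omega^a(-D)$. For $s$ large, $\xi+sH$ is ample, so $s(\xi+H)=(s-1)\xi+(\xi+sH)$ is the sum of a nef class and an ample class.
\end{proof}

\section{Hyperbolicity of the Siegel variety}\label{s_hyp}

\subsection{The obstruction from Moret-Bailly's pencil}
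We first prove the converse in Theorem \ref{B}. It is not needed for Theorem \ref{A}.

\begin{proposition}\label{prop_sharp}
If $1\leq c<n$ and $p(g-c)\leq g+1$, then $\E_c$ is not $(\varphi,D)$-ample.
\end{proposition}

\begin{proof}
Here $g\geq 2$. Moret-Bailly's pencil (\cite{MB81}, see also \cite[\S 9.2]{LO}) is a principally polarized abelian surface over $\Pb^1$ with constant $N$-torsion. It is the quotient of a constant superspecial surface by the subgroup killed by $F$ with Lie algebra $\Oc(-1)\subset\Oc^{\oplus 2}$. By \eqref{eq_lie}, its Lie algebra is an extension of $\Oc(-p)$ by $\Oc(1)$, which splits. Taking the product with a constant principally polarized abelian variety of dimension $g-2$, we obtain a finite morphism $f:\Pb^1\to\Sh$ with
\[
f^*\Omega\simeq\Oc(p)\oplus\Oc^{\oplus(g-2)}\oplus\Oc(-1).
\]
Its image avoids $D$, so it suffices to find a line bundle of degree $\leq 0$ which is a direct summand of $f^*\E_c$. As in the proof of Theorem \ref{th_curve}, each choice of $c$ omitted pairs gives a summand. If $c\leq g-1$, omit $(1,1),\dots,(1,c)$. The resulting degree is
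\[
(g+1)(p-1)-(c+1)p=p(g-c)-(g+1)\leq 0.
\]
If $c\geq g$, omit any $c$ pairs that include all those containing the index $1$. Every remaining factor then has degree $\leq 0$.
\end{proof}

\subsection{Subvarieties of small codimension}
The following consequence of Theorem \ref{th_curve} implies Theorem \ref{A}, because $p\geq g+2$ and $c\leq g-1$ give $p(g-c)>g+1$.

\begin{corollary}\label{cor_hyp}
Let $\iota:V\hookrightarrow\Sht$ be a smooth closed subvariety of codimension $c$ such that $B=\iota^{-1}\Dr$ is a normal crossing divisor. If $p(g-c)>g+1$, then $K_V+B$ is big.
\end{corollary}

\begin{proof}
Restriction of logarithmic forms defines a map
\[
\iota^*\E_c\longrightarrow\Omega^{n-c}_V(\log B)=\Oc_V(K_V+B)
\]
which is surjective outside $B$. Its image is $\mathcal{I}\cdot\Oc_V(K_V+B)$ for a nonzero ideal sheaf $\mathcal{I}$. Let $\pi:V'\to V$ be the blow-up of $\mathcal{I}$, write $\mathcal{I}\Oc_{V'}=\Oc_{V'}(-Z)$ with $Z$ effective, and put $q=\iota\circ\pi$. Then $M=\Oc_{V'}(\pi^*(K_V+B)-Z)$ is a quotient line bundle of $q^*\E_c$. In $\Pic(V')\otimes\mathbb{Q}$, written additively, we have
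\[
\pi^*(K_V+B)=(M-\varepsilon_c\,q^*\omega)+\varepsilon_c\,q^*\omega+Z.
\]
The first term is nef, by Theorem \ref{th_curve} applied to the pullback of $A$ to each smooth projective curve mapping to $V'$. The second term is big: we have $\varepsilon_c>0$, the map $\pi$ is birational, and $a\,\iota^*\omega=\iota^*(a\omega-D)+\iota^*D$ is the sum of an ample class and an effective one, since $V$ is not contained in the boundary. The third term is effective. Hence $\pi^*(K_V+B)$ is big. As $V$ is smooth, $\pi_*\Oc_{V'}=\Oc_V$, and so $K_V+B$ is big.
\end{proof}

\begin{rmrk}
The blow-up is there because restriction of logarithmic forms need not be surjective along $B$. A local example is $\Dr=\{z=0\}$ and $V=\{z=xy\}$.
\end{rmrk}

\begin{thebibliography}{Ale22b}

\bibitem[Ale22a]{Ale}
T. Alexandre, \emph{Positivity, plethysm and hyperbolicity of Siegel varieties in positive characteristic}, arXiv:2206.05804.

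\bibitem[Ale22b]{AleV}
T. Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, arXiv:2202.06691.

\bibitem[Ana73]{Ana}
S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France \textbf{33} (1973), 5--79.

\bibitem[Ati57]{Ati}
M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[Bru18]{Bru}
Y. Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. \textbf{743} (2018), 133--161.

\bibitem[Che26]{Cheng}
H. Cheng, \emph{Positivity of Hodge bundles and rigidity of modular morphisms in positive characteristic}, arXiv:2612.10067.

\bibitem[Eke87]{Eke}
T. Ekedahl, \emph{Foliations and inseparable morphisms}, in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2, Amer. Math. Soc., 1987, 139--149.

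\bibitem[FC90]{FC}
G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem[LO98]{LO}
K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[MB81]{MB81}
L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\Pb^1$}, I and II, Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem[MB85]{MB85}
L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Rap26]{Rap}
\'E. Rapion, \emph{Intermediate hyperbolicity of varieties supporting a variation of Hodge structure}, arXiv:2608.22682.

\bibitem[R\"os20]{Ros}
D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic, II}, Algebra Number Theory \textbf{14} (2020); arXiv:1702.07142.

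\bibitem[SGA3]{SGA3}
M. Demazure and A. Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Yan25]{Yang}
D. Yang, \emph{Positivity of automorphic vector bundles on unitary Shimura varieties}, arXiv:2503.08119.

\bibitem[Yua21]{Yuan}
X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, Compos. Math. \textbf{157} (2021); arXiv:1808.03960.

\bibitem[Zuo00]{Zuo}
K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000), 279--301.

\end{thebibliography}
\end{document}
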